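\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\d}{\partial}
\newcommand{\vn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ja}[1]{\langle #1\rangle}

\begin{document}
\title{Quasilinear heat equations driven by space-time white noise\\ via Gaussian integration by parts}
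\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gerencs\'er's Wong--Zakai theorem for the equation $\d_tu-a(u)\d_x^2u=\xi$ with space-time white noise $\xi$. The proof uses no regularity structures and no other theory of singular SPDEs. After a change of variable, one Gaussian integration by parts splits the only singular product into a Skorokhod integral and a trace. The local counterterms are read off from a second order Taylor expansion of the trace.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:main}
\d_tu-a(u)\d_x^2u=\xi,\qquad u(0,\cdot)=u_0,
\end{equation}
on $\T=\R/\Z$. Here $\xi$ is a white noise on $\R\times\T$, and $a\in\cC^5(\R)$ takes values in $[\lambda,\lambda^{-1}]$ for some $\lambda\in(0,1)$. Solutions are too rough for the product $a(u)\d_x^2u$ to be defined, so one constructs them as limits of renormalised approximations.

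Call $\rho:\R^2\to[0,\infty)$ a \emph{mollifier} if it is smooth, even in $x$, supported in the unit ball and has integral $1$. Put $\rho^\eps(t,x)=\eps^{-3}\rho(\eps^{-2}t,\eps^{-1}x)$ and $\xi^\eps=\rho^\eps*\xi$. Space-time H\"older spaces refer to the parabolic distance $|(t,x)|=|t|^{1/2}+|x|$. Finally, let
\[
\sigma=1/a,\qquad \Theta(b)=\int_0^b\sigma(r)\,dr .
\]

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1/2)$ and $u_0\in\cC^{2\delta}(\T)$. For each mollifier $\rho$ there are deterministic smooth functions $c\mapsto C^\eps_c,\bar C^\eps_c,\tilde C^\eps_c$, depending only on $\rho$ and $\eps$, with the following property. Let $u^\eps$ be the classical solution of
\begin{equation}\label{eq:approx}
\d_tu^\eps-a(u^\eps)\d_x^2u^\eps=\xi^\eps+C^\eps_{a(u^\eps)}a'(u^\eps)+\bar C^\eps_{a(u^\eps)}(a')^3(u^\eps)+\tilde C^\eps_{a(u^\eps)}(a'a'')(u^\eps)
\end{equation}
started from $u_0$. Then for every $T>0$, as $\eps\to0$, the solution $u^\eps$ exists on $[0,T]$ with probability tending to $1$ and converges in probability in $\cC^\delta([0,T]\times\T)$. The limit $u$ does not depend on $\rho$, and it solves the It\^o equation
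\begin{equation}\label{eq:Ito}
\d_t\Theta(u)=\d_x^2u+\sigma(u)\xi .
\end{equation}
\end{theorem}

Convergence up to a random time $T>0$ is the main theorem of Gerencs\'er \cite[Thm~1.1]{Ger}. His proof starts from the solution theory of \cite{GH}, which rests on regularity structures \cite{Hai} and on the convergence of renormalised models \cite{CH}. That theory produces counterterms which may be nonlocal in the solution, and \cite{Ger} removes the nonlocal ones by a computation with several hundred terms. Bruned, Gerencs\'er and Nadeem \cite{BGN} replaced the computation by a systematic algebraic argument based on the chain rule, within the same framework and for more general equations. The chain rule itself is studied in \cite{BGHZ,BD,BB,Bru}. In \cite{BGN} it is also combined with a form of It\^o's isometry to obtain global solutions, so we claim neither global existence nor the link with It\^o equations as new. Other approaches to quasilinear equations at this level of regularity are \cite{BM,BHK,OSSW,LOTT}. All of them enhance the noise by a family of renormalised multilinear objects.

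What is new here is the proof. It needs no enhanced noise and no result from the works above. Its inputs are classical: Schauder estimates, the maximum principle, Kolmogorov's criterion, Burkholder's inequality, and the $L^p$ continuity of the Skorokhod integral.

Here is the idea. Write $k(u^\eps)$ for the sum of the three counterterms. Dividing \eqref{eq:approx} by $a(u^\eps)$ gives
\begin{equation}\label{eq:div}
\d_t\Theta(u^\eps)=\d_x^2u^\eps+\sigma(u^\eps)\xi^\eps+(\sigma k)(u^\eps).
\end{equation}
Only one singular product is left, and Gaussian integration by parts splits it as
\[
\sigma(u^\eps)\xi^\eps=\text{Skorokhod integral}+\sigma'(u^\eps)J .
\]
Since $u^\eps$ anticipates the noise only by a time $\eps^2$, the first term behaves like an It\^o integral (Section~\ref{sec:ibp}). The trace $J(z)$ is found by running the linearised equation for a time $2\eps^2$, so it is almost a local functional of $u^\eps$ from the outset. It has size $\eps^{-1}$, while the increments of $u^\eps$ on scale $\eps$ have size about $\eps^{1/2}$. A second order expansion in these increments is therefore enough (Section~\ref{sec:proof}). The constant term gives $C^\eps$. By the symmetry of $\rho$, the linear term is a negligible derivative plus a quadratic term. The quadratic terms obey a law of large numbers, and their means give $\bar C^\eps$ and $\tilde C^\eps$.

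Several ingredients are borrowed. Writing a Stratonovich type integral as a Skorokhod integral plus a trace is standard in anticipating calculus \cite{NP,Nua}. Comparison with a family of linear solutions indexed by the frozen coefficient comes from Otto and Weber \cite{OW}. Equations like \eqref{eq:Ito} belong to the variational theory \cite{KR}, see also \cite{DGG}; we solve it by the Cordes--Campanato perturbation argument \cite{Cam}. Lemma~\ref{lem:Holder} is a variant of the a priori bound of \cite{OWdiv}. Like that paper we linearise by taking differences, and we then use Kruzhkov's doubling of the space variable \cite{Kru}. The semilinear counterpart of Theorem~\ref{thm:main} is due to Hairer and Pardoux \cite{HP}. Probabilistic arguments have replaced regularity structures before, in \cite{GT} for the linear case of \cite{HP} and in \cite{DG} for a problem of variance renormalisation.

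\subsection{Generalisations and limitations}
\begin{itemize}
\item The proof gives convergence in $\cC^\gamma$ for every $\gamma<\min(2\delta,1/2)$.
\item The counterterms are given by the formulae \eqref{eq:C}. In particular, $C^\eps$ is exactly proportional to $\eps^{-1}$, and $\bar C^\eps,\tilde C^\eps$ stay bounded.
\item The method uses that the noise is Gaussian and white in time in the limit, and that the equation is scalar. Unlike \cite{GH}, it does not exhibit $u$ as a continuous function of an enhanced noise.
\end{itemize}

\section{Gaussian integration by parts}\label{sec:ibp}

\subsection{Notation and classical estimates}

Fix $T>0$ and $\alpha$ with $\delta<\alpha<\min(2\delta,1/2)$, and set $\Lambda=\lambda^{-1}$. We assume that the first five derivatives of $a$ are bounded; this is removed at the end of Section~\ref{sec:setup}. The counterterms are defined in Section~\ref{sec:counter}, from linear equations alone. Until then we only use that
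\begin{equation}\label{eq:k}
k=\eps^{-1}k_1+k_0,\qquad \|k_0\|_{\cC^3(\R)}+\|k_1\|_{\cC^3(\R)}\lesssim1 .
\end{equation}
The parameter $\eps$ is always small, and constants in $\lesssim$ and $O(\cdot)$ are deterministic and independent of it. We usually write $u$ for $u^\eps$. Functions on $\T$ are viewed as periodic functions on $\R$, and $(\cF_t)$ is the filtration of $\xi$.

The norm of $\cC^\alpha([0,\tau]\times\T)$ is $\|\cdot\|_{\alpha,\tau}$, with $\tau$ omitted if $\tau=T$, and $[\,\cdot\,]_\alpha$ is the seminorm. Let $P_t=e^{t\Lambda\d_x^2}$ and $\cP f(t)=\int_0^tP_{t-s}f(s)\,ds$. We use the standard heat kernel bounds
\begin{equation}\label{eq:heat}
\begin{gathered}
\|P_\cdot u_0\|_\alpha\lesssim\|u_0\|_{\cC^\alpha},\qquad
\|\cP f\|_{1/2}\lesssim\|f\|_{L^2},\qquad
\|\cP\d_xf\|_\alpha\lesssim\|f\|_\infty,\\
\|\cP(\bone_{t\le s}f)\|_\alpha\lesssim s^{1-\alpha/2}\|f\|_\infty,\qquad
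\|\cP\d_tf\|_\alpha\lesssim\|f\|_\alpha\quad\text{if }f(0,\cdot)=0 .
\end{gathered}
\end{equation}
They hold on $[0,\tau]$, uniformly in $\tau\le T$. For $\mu\ge1$ let $|f|_\mu=\|e^{-\mu t}f\|_{L^2([0,T]\times\T)}$. Plancherel's theorem and, for predictable $f$, It\^o's isometry give
\begin{equation}\label{eq:L2}
|\d_x^2\cP f|_\mu\le\Lambda^{-1}|f|_\mu,\qquad
|\cP f|_\mu\le\mu^{-1}|f|_\mu,\qquad
\E|\cP(f\xi)|_\mu^2\lesssim\mu^{-1/2}\,\E|f|_\mu^2 .
\end{equation}
We also need the interior Schauder estimate \cite[Ch.~8]{Kry}, \cite[Ch.~III--IV]{LSU}. Let $U_r=(-r^2,0]\times(-r,r)$ and $j\in\{0,1,2\}$. If $f$ is a classical solution of $\d_tf=\mathsf a\,\d_x^2f+\mathsf b\,\d_xf+g$ in $U_2$, with $\mathsf a\ge\lambda$ and $\mathsf a,\mathsf b,g\in\cC^{j+\alpha}(U_2)$, then
\begin{equation}\label{eq:Schauder}
\|f\|_{\cC^{j+2+\alpha}(U_1)}\le C\big(\|f\|_{L^\infty(U_2)}+\|g\|_{\cC^{j+\alpha}(U_2)}\big),
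\end{equation}
where $C$ depends only on $\lambda,\alpha$ and the norms of $\mathsf a,\mathsf b$.

Let $\fH=L^2(\R\times\T)$, let $D$ be the Malliavin derivative, and let its adjoint $D^*$ be the Skorokhod integral. For $F\in\DD^{1,2}$, $g\in\fH$, $p\ge2$ and $\chi\in\DD^{1,p}(\fH)$ one has \cite[Props~1.3.3, 1.5.4]{Nua}
\begin{equation}\label{eq:Meyer}
D^*(Fg)=F\xi(g)-D_gF,\qquad
\|D^*\chi\|_{L^p(\Omega)}\le C_p\big(\|\chi\|_{L^p(\Omega;\fH)}+\|D\chi\|_{L^p(\Omega;\HS)}\big),
\end{equation}
where $\HS$ denotes the Hilbert--Schmidt operators. A Hilbert space valued functional in $L^p$ belongs to $\DD^{1,p}$ if it is locally Lipschitz and differentiable along Cameron--Martin directions, with derivative in $L^p(\Omega;\HS)$ \cite{Sug}.

\subsection{Formulation}

We begin with some qualitative facts for fixed $\eps$. With any smooth forcing $f$ in place of $\xi^\eps$, equation \eqref{eq:approx} has a classical solution $u^f\in\cC^{2\delta}([0,T]\times\T)$. For smooth $u_0$ see \cite[Ch.~V]{LSU}; in general, mollify $u_0$ and use \eqref{eq:Schauder} and the deterministic Lemma~\ref{lem:Holder} below. By \eqref{eq:Schauder} and scaling, $\|\d_x^2u^f(t)\|_\infty\le C_ft^{\alpha/2-1}$, which is integrable in time.

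The difference $u^{f+g}-u^f$ solves a linear parabolic equation with leading coefficient $a(u^{f+g})$, source $g$, and a potential of order $|\d_x^2u^f|+\eps^{-1}$. By the maximum principle, $u^f$ is therefore unique, and $f\mapsto u^f$ is locally Lipschitz from $\cC^\alpha$ to $L^\infty$. Estimate \eqref{eq:Schauder} lets us pass to the limit in difference quotients. Thus the derivative $w=D_gu$ of $u$ with respect to $\xi$ in a direction $g\in\fH$ exists, and
\begin{equation}\label{eq:lin}
\d_tw=a(u)\d_x^2w+\big(a'(u)\d_x^2u+k'(u)\big)w+\rho^\eps*g,\qquad w(0,\cdot)=0 .
\end{equation}

Let $\rho_z^\eps\in\fH$ be the periodisation of $\rho^\eps(z-\cdot)$, so that $\xi^\eps(z)=\xi(\rho^\eps_z)$. Define the almost surely bounded functions
\[
J(z)=D_{\rho_z^\eps}u(z),\qquad S=\sigma(u)\xi^\eps-\sigma'(u)J,\qquad E=\sigma'(u)J+(\sigma k)(u).
\]
Then \eqref{eq:div} reads
\begin{equation}\label{eq:split}
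\d_t\Theta(u)=\d_x^2u+S+E .
\end{equation}
Since $u(t,\cdot)$ is $\cF_{t+\eps^2}$-measurable, the delayed process $\hat u(t,x)=u((t-2\eps^2)\vee0,x)$ is adapted.

\begin{lemma}\label{lem:ibp}
\begin{enumerate}
\item[(a)] Let $p\ge2$. For all small $\eps$ and all $\phi\in L^2([0,T]\times\T)$ one has $\|\int\phi S\|_{L^p(\Omega)}\le C\|\phi\|_{L^2}$, where $C$ depends only on $p$ and $\lambda$.
\item[(b)] If $\|u^\eps\|_\alpha$ is bounded in probability as $\eps\to0$, then $\int\phi S-\int\phi\,\sigma(\hat u)\,d\xi\to0$ in $L^2(\Omega)$ for each such $\phi$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:S}
For small $\eps$ one has $\E\|\cP S\|_\alpha\le C(\lambda,\alpha,T)$. Under the hypothesis of {\rm(b)}, $\cP S-\cP(\sigma(\hat u)\xi)\to0$ in $L^2(\Omega\times[0,T]\times\T)$.
\end{corollary}

\begin{proof}
We have $\cP S(z)=\int\phi_zS$, where the heat kernel $\phi_z$ satisfies $\|\phi_z-\phi_{z'}\|_{L^2}\le C(\lambda,T)|z-z'|^{1/2}$. Combine (a) with Kolmogorov's criterion, and (b) with dominated convergence.
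\end{proof}

\subsection{Proof of Lemma \ref{lem:ibp}}

\emph{An $L^2$ bound on the derivative.}
By \eqref{eq:lin}, the function $\tilde w=\sigma(u)D_gu$ solves the linearisation of \eqref{eq:div}, that is,
\[
\tilde w=\d_x^2\cP\big((a(u)-\Lambda)\tilde w\big)+\cP\big(V\tilde w+\sigma(u)\,\rho^\eps*g\big),\qquad
V=a(u)\big(\sigma'(u)\xi^\eps+(\sigma k)'(u)\big).
\]
We have $|a-\Lambda|\le(1-\lambda^2)\Lambda$. Take $\mu=C(\eps^{-2}+\|\xi^\eps\|_\infty)$ with $C$ so large that $\|V\|_\infty\le\lambda^2\mu/2$. Then \eqref{eq:L2} gives, pathwise,
\begin{equation}\label{eq:Du}
|D_gu|_\mu\lesssim\eps^2\,|\rho^\eps*g|_\mu .
\end{equation}
The variable $\eps^{3/2}\|\xi^\eps\|_\infty$ is a maximum of $O(\eps^{-3})$ variables with uniformly Gaussian tails. So $e^{3\mu\eps^2}$ has moments of all orders, uniformly in $\eps$, and $e^{\mu T}$ has them for fixed $\eps$. The map $g\mapsto\rho^\eps*g$ is Hilbert--Schmidt from $\fH$ to $L^2([0,T]\times\T)$. Hence \eqref{eq:Du} shows that $u\in\DD^{1,p}(L^2([0,T]\times\T))$ for every $p$.

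By density we may assume that $\phi$ is bounded, and we extend it by zero. The first formula in \eqref{eq:Meyer} gives
\[
\int\phi S=D^*\psi,\qquad \psi=\int\phi(z)\sigma(u(z))\,\rho^\eps_z\,dz .
\]

\emph{Martingale differences.}
Let $I_n=[n\eps^2,(n+1)\eps^2)\times\T$ and $I_n^+=I_{n-1}\cup I_n\cup I_{n+1}$. Write $\chi_n=\chi\bone_{I_n}$, and let $D^{(n)}$ be $D$ restricted to directions in $L^2(I_n)$. Suppose that $\chi\in\DD^{1,p}(\fH)$ lives on a bounded time interval and that $\chi(t,\cdot)$ is $\cF_{t+2\eps^2}$-measurable, as is the case for $\psi$.

Then $D^*\chi_n$ is $\cF_{(n+3)\eps^2}$-measurable. It is also the Skorokhod integral of $\chi_n$ with respect to $\xi|_{I_n}$, with the rest of the noise frozen. In particular $\E[D^*\chi_n\,|\,\cF_{n\eps^2}]=0$, and \eqref{eq:Meyer} applies to it with $D^{(n)}$ in place of $D$. Along each residue class of $n$ modulo $3$ we thus have martingale differences, and the inequalities of Burkholder and Minkowski give
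\begin{equation}\label{eq:blocks}
\|D^*\chi\|_{L^p(\Omega)}^2\le C_p\sum_n\Big(\|\chi_n\|_{L^p(\Omega;\fH)}^2+\|D^{(n)}\chi_n\|_{L^p(\Omega;\HS)}^2\Big).
\end{equation}

\emph{Proof of {\rm(a)}.}
By Young's inequality, $\|\psi_n\|_\fH\le\Lambda\|\phi\|_{L^2(I_n^+)}$. The operator $D^{(n)}\psi_n$ is the composition of
\[
L^2(I_n)\ni g\mapsto\bone_{I_n^+}D_gu
\qquad\text{and}\qquad
w\mapsto\bone_{I_n}\int_{I_n^+}\phi(z)\sigma'(u(z))w(z)\,\rho_z^\eps\,dz .
\]
The first has norm $O(\eps^2e^{3\mu\eps^2})$ by \eqref{eq:Du}, since $\rho^\eps*g$ is supported in $I_n^+$. The kernel of the second has $L^2$ norm $O(\eps^{-3/2}\|\phi\|_{L^2(I_n^+)})$. Therefore
\begin{equation}\label{eq:HS}
\|D^{(n)}\psi_n\|_{L^p(\Omega;\HS)}\lesssim\eps^{1/2}\|\phi\|_{L^2(I_n^+)} .
\end{equation}
For small $\eps$ the left side is at most $\|\phi\|_{L^2(I_n^+)}$, and \eqref{eq:blocks} proves (a).

\emph{Proof of {\rm(b)}.}
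Let $\hat\psi=\phi\,\sigma(\hat u)$. Each $\hat\psi_n$ is $\cF_{n\eps^2}$-measurable. So $D^{(n)}\hat\psi_n=0$, and $D^*\hat\psi$ is the It\^o integral of $\hat\psi$. By \eqref{eq:blocks} with $p=2$ and by \eqref{eq:HS},
\[
\E|D^*\psi-D^*\hat\psi|^2\lesssim\E\|\psi-\hat\psi\|_\fH^2+\eps\|\phi\|_{L^2}^2 .
\]
The right side tends to $0$, because
\[
\|\psi-\hat\psi\|_\fH\lesssim\big(1\wedge\eps^\alpha\|u\|_\alpha\big)\|\phi\|_{L^2}+\Big\|\int\phi(z)\rho^\eps_z\,dz-\phi\Big\|_\fH .
\]
This proves the lemma. \qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The setup}\label{sec:setup}

We first prove an a priori bound and a stability property for the divergence form equation. They reduce the theorem to showing that $E$ is negligible.

\begin{lemma}\label{lem:Holder}
Let $\gamma\in(0,1)$ and $\tau\le T$. Suppose that $u\in\cC^\gamma([0,\tau]\times\T)$ solves $\d_t\Theta(u)=\d_x^2u+f$ in distributions, with $f$ bounded and $u(0,\cdot)=u_0$. Then
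\[
\|u\|_{\gamma,\tau}\le C(\lambda,\gamma,T)\big(\|u_0\|_{\cC^\gamma}+\|\cP f\|_{\gamma,\tau}\big).
\]
\end{lemma}

\begin{proof}
Put $Z=\cP f+\lambda(P_\cdot u_0-u_0)$ and $p=u-u_0-\Lambda Z$. Then $\d_t(\Theta(u)-Z)=\d_x^2p$. This remains true on $(-\infty,\tau]$ if we set $u=u_0$ and $Z=p=0$ for $t<0$. It suffices to bound $M=[p]_\gamma$ by a multiple of any number $N>[Z]_\gamma$.

Fix $\theta,\ell>0$. Let $q(t)=\theta^{-1}\int_{t-\theta}^tp(s)\,ds$, and write $\nabla g=\theta^{-1}(g(t)-g(t-\theta))$. Then $\d_tq=\nabla u-\Lambda\nabla Z$ and $\d_x^2q=\nabla\Theta(u)-\nabla Z$ are continuous. Since $\nabla u=\mathsf a\nabla\Theta(u)$ for a function $\mathsf a$ with values in $[\lambda,\Lambda]$,
\[
|\d_tq-\mathsf a\,\d_x^2q|=|(\mathsf a-\Lambda)\nabla Z|\le F:=\Lambda N\theta^{\gamma/2-1}.
\]
For $0\le x-x'\le\ell$ consider
\[
q(t,x)-q(t,x')-\omega(x-x'),\qquad \omega(d)=M\ell^{\gamma-1}d+\Lambda Fd(\ell-d).
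\]
This is nonpositive if $t\le0$ or $x-x'\in\{0,\ell\}$. At a positive maximum, both $\d_x^2q(t,x)$ and $-\d_x^2q(t,x')$ would be at most $\omega''=-2\Lambda F$. That would give $0\le\d_tq(t,x)-\d_tq(t,x')\le2F-4F$, a contradiction. Reflecting in $x$ as well, we get
\[
|\d_xq|\le L:=M\ell^{\gamma-1}+\Lambda F\ell .
\]
Let $r\le\ell$ and $z_0=(t_0,x_0)$. For $t\ge t_0$, the maximum principle now bounds $|q(z)-q(z_0)|$ by
\[
L\sqrt{r^2+(x-x_0)^2}+(\Lambda L/r+F)(t-t_0),
\]
which is at most $C(\lambda)Lr$ if $|z-z_0|=r$. Also $|p-q|\le M\theta^{\gamma/2}$. Choosing $\theta=(r/n)^2$ and $\ell=nr$, we obtain
\[
M\le C(\lambda)\big((n^{-\gamma}+n^{\gamma-1})M+n^{3-\gamma}N\big).
\]
For large $n$ the first term is absorbed by the left side.
\end{proof}

Let $\cL$ be the space of predictable elements of $L^2(\Omega\times[0,T]\times\T)$, and let $\Phi=\Theta^{-1}$. In terms of $v=\Theta(u)$, equation \eqref{eq:Ito} is the fixed point problem
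\[
v=\Gamma v:=P_\cdot\Theta(u_0)+\d_x^2\cP\big(\Phi(v)-\Lambda v\big)+\cP\big(\sigma(\Phi(v))\xi\big).
\]

\begin{lemma}\label{lem:stable}
The map $\Gamma$ has a unique fixed point $v\in\cL$. If $v_\eps\in\cL$ and $v_\eps-\Gamma v_\eps\to0$ in probability in $L^2([0,T]\times\T)$, then $v_\eps\to v$ in the same sense.
\end{lemma}

\begin{proof}
The function $\Phi-\Lambda\,\mathrm{id}$ has Lipschitz constant at most $(1-\lambda^2)\Lambda$, and $\sigma\circ\Phi$ is Lipschitz. By \eqref{eq:L2}, $\Gamma$ is a contraction for the norm $(\E|\cdot|_\mu^2)^{1/2}$ if $\mu$ is large. Let $\theta$ be the first time $t$ at which $\|v_\eps-\Gamma v_\eps\|_{L^2([0,t]\times\T)}=1$, or $T$ if there is none. The values of $\Gamma v$ up to a stopping time depend only on those of $v$ up to that time. So the contraction property gives
\[
\E|\bone_{t\le\theta}(v_\eps-v)|_\mu^2\lesssim\E|\bone_{t\le\theta}(v_\eps-\Gamma v_\eps)|_\mu^2 .
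\]
The right side tends to $0$ by bounded convergence, and $\PP(\theta=T)\to1$.
\end{proof}

For $K>\|u_0\|_{\cC^\alpha}$ define
\[
\tau=\sup\{t\le T:\ \|u^\eps\|_{\alpha,t}\le K\}.
\]
Since $u^\eps\in\cC^{2\delta}$ and $\alpha<2\delta$, the map $t\mapsto\|u^\eps\|_{\alpha,t}$ is continuous. Hence $\|u^\eps\|_{\alpha,\tau}\le K$, with equality if $\|u^\eps\|_\alpha>K$. The time $\tau$ will only be used pathwise.

\begin{lemma}\label{lem:trace}
With the counterterms \eqref{eq:C}, $\|\cP E\|_{\alpha,\tau}\to0$ in probability for every $K$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Lemma \ref{lem:trace}]
On the event $\{\|u^\eps\|_\alpha>K\}$, Lemma~\ref{lem:Holder} applied to \eqref{eq:split} gives
\[
K\le C(\lambda,\alpha,T)\big(\|u_0\|_{\cC^\alpha}+\|\cP S\|_\alpha+\|\cP E\|_{\alpha,\tau}\big).
\]
By Corollary~\ref{cor:S} and Lemma~\ref{lem:trace},
\begin{equation}\label{eq:tight}
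\limsup_{\eps\to0}\PP(\|u^\eps\|_\alpha>K)\le C_0/K,\qquad C_0=C_0(\lambda,\alpha,T,u_0).
\end{equation}
So $\|u^\eps\|_\alpha$ is bounded in probability, and $\|\cP E\|_\alpha\to0$ in probability. Put $v^\eps=\Theta(u^\eps)$ and $\hat v^\eps=\Theta(\hat u^\eps)\in\cL$. By \eqref{eq:split} and \eqref{eq:L2},
\[
\|\hat v^\eps-\Gamma\hat v^\eps\|_{L^2}\lesssim\|u^\eps-\hat u^\eps\|_{L^2}+\|\cP S-\cP(\sigma(\hat u^\eps)\xi)\|_{L^2}+\|\cP E\|_{L^2}.
\]
All three terms tend to $0$ in probability, the second by Corollary~\ref{cor:S}. Lemma~\ref{lem:stable} shows that $\hat v^\eps$, and hence $v^\eps$, tends to $v$. Thus $u^\eps\to\Phi(v)$ in probability in $L^2$. Interpolation with \eqref{eq:tight} gives convergence in $\cC^\delta$. The limit solves \eqref{eq:Ito} and does not involve $\rho$.

Finally, let $a$ have unbounded derivatives. Choose $a_K$ with bounded derivatives and values in $[\lambda,\Lambda]$ that agrees with $a$ on $[-K-1,K+1]$. Let $u_K^\eps\to u_K$ be the corresponding solutions. Neither $C_0$ nor the functions $C^\eps,\bar C^\eps,\tilde C^\eps$ depend on $K$. By \eqref{eq:tight}, $u^\eps$ therefore exists on $[0,T]$ and equals $u_K^\eps$ outside an event of probability at most $C_0/K+o(1)$. So $u^\eps$ is Cauchy in probability in $\cC^\delta$, and its limit $u$ satisfies $\PP(u\ne u_K)\le C_0/K$. Letting $K\to\infty$ shows that $u$ does not depend on $\rho$ and solves \eqref{eq:Ito}.
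\end{proof}

It remains to define the counterterms and to prove Lemma~\ref{lem:trace}.

\subsection{The counterterms}\label{sec:counter}

We use microscopic coordinates $y=(y_0,y_1)\in\Sigma=[-2,0]\times\R$. Write $\eps y=(\eps^2y_0,\eps y_1)$, $\d_0=\d_{y_0}$, $\d=\d_{y_1}$, $\ja y=1+|y_1|$, and
\[
\vn h=\sup_{y\in\Sigma}\,\ja y^{-2}\sum_{j=0}^4|\d^jh(y)| .
\]

For $c>0$, let $X_c$ be the solution of $\d_tX_c=c\,\d_x^2X_c+\xi^\eps$ on $\R\times\T$ whose nonconstant Fourier modes are stationary and whose constant mode vanishes at $t=0$. The law of the increment
\[
H_{c,z}(y)=X_c(z+\eps y)-X_c(z)
\]
does not depend on $z$. For $c\in[\lambda,\Lambda]$, the Fourier multiplier taking $\xi$ to $\d_c^mX_c$ is bounded by a constant times $(|\omega|+n^2)^{-1}|\hat\rho(\eps^2\omega,\eps n)|$. Hence, on bounded time intervals and for $i+j\ge1$,
\[
\E|\d_c^mX_c(z)-\d_c^mX_c(z')|^2\lesssim|z-z'|,\qquad
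\E|\d_c^m\d_t^i\d_x^jX_c(z)|^2\lesssim\eps^{1-4i-2j}.
\]
Gaussian moments are all equivalent. So Sobolev embedding, in $c$ and on parabolic boxes of size $\eps$, gives for all $m$ and $p$
\begin{equation}\label{eq:Hmom}
\Big\|\sup_{c\in[\lambda,\Lambda]}\vn{\d_c^mH_{c,z}}\Big\|_{L^p(\Omega)}\lesssim\eps^{1/2}.
\end{equation}
Set
\[
\kappa=\min(\alpha^2/8,\ 1/2-\alpha),\qquad \eta=\eps^{1/2-\kappa}.
\]
Let $\Omega_\eps$ be the event that on $[0,T]\times\T$, for all $c\in[\lambda,\Lambda]$, $m\le1$ and $1\le2i+j\le6$,
\begin{equation}\label{eq:good}
[X_c]_\alpha\le\eps^{-\kappa},\qquad |\d_c^m\d_t^i\d_x^jX_c|\le\eta\,\eps^{-2i-j}.
\end{equation}
Kolmogorov's criterion and a union bound over the $O(\eps^{-3})$ boxes show that $\PP(\Omega_\eps)\to1$.

Let $G_c$ be the solution operator of $\d_0-c\,\d^2$ on $\Sigma$ with zero data at $y_0=-2$. Let $R(y)=\int\rho(y+y')\rho(y')\,dy'$, which is even in $y_1$ and supported in $[-2,2]^2$. For a function $h$ on $\Sigma$ define the operators
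\[
A_hf=h\,\d^2f+f\,\d^2h,\qquad B_hf=\tfrac12h^2\d^2f+fh\,\d^2h ,
\]
and the linear and quadratic forms
\begin{align*}
L_c(h)&=c^{-2}(G_cA_hG_cR)(0),\\
\bar Q_c(h)&=c^{-2}(G_cA_hG_cA_hG_cR)(0)-\tfrac12(\d_cL_c)(h^2),\\
\tilde Q_c(h)&=c^{-2}(G_cB_hG_cR)(0)-L_c(h^2).
\end{align*}
The function $G_cR$ is smooth and decays faster than any power of $\ja y$. The operator $G_c$ and its $c$-derivatives preserve such decay and gain one spatial derivative. So $\bar Q_c$, $\tilde Q_c$ and all their $c$-derivatives are bounded quadratic forms for the norm $\vn\cdot$. With $C_c=c^{-1}(G_cR)(0)$, we define
\begin{equation}\label{eq:C}
\begin{aligned}
C_c^\eps&=\eps^{-1}C_c,\\
\bar C_c^\eps&=c\,\eps^{-1}\E\bar Q_c(H_{c,0})+c^{-1}(G_c^2R)(0)\,\d_cC_c,\\
\tilde C_c^\eps&=c\,\eps^{-1}\E\tilde Q_c(H_{c,0})+c^{-1}(G_c^2R)(0)\,C_c .
\end{aligned}
\end{equation}
By \eqref{eq:Hmom}, the functions $\bar C^\eps$ and $\tilde C^\eps$ are smooth, and each of their derivatives of order $m\ge0$ is bounded on $[\lambda,\Lambda]$ uniformly in $\eps$. Thus \eqref{eq:k} holds with $k_1=C_aa'$ and $k_0=\bar C^\eps_a(a')^3+\tilde C^\eps_aa'a''$.

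\subsection{The solution on small scales}

In this subsection and the next we argue pathwise on $\Omega_\eps$, at points $z=(t,x)$ with $0<t\le\tau$. From now on constants may depend on $K$. Let
\[
h_z(y)=u(z+\eps y)-u(z).
\]

\begin{lemma}\label{lem:small}
One has $|E(z)|\lesssim\eps^{-1}$. Moreover, there is a deterministic $t_\eps$ with $10\eps^2\le t_\eps\lesssim\eps^{1+\alpha}$ such that for $t\ge t_\eps$ and $c=a(u(z))$,
\begin{equation}\label{eq:small}
\vn{h_z}+\vn{H_{c,z}}\lesssim\eta,\qquad \vn{h_z-H_{c,z}}\lesssim\eps^{1/2+2\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{A crude bound.}
Let $r=\eps\wedge\frac12\sqrt t$ and rescale \eqref{eq:approx} parabolically by $r$ around $z$. The leading coefficient is bounded in $\cC^\alpha(U_2)$. Since $\xi^\eps=(\d_t-c\,\d_x^2)X_c$, the source has $\cC^\alpha(U_2)$ norm of order $r^2\eps^{-3/2-\kappa}\le r^\alpha$ by \eqref{eq:good} and \eqref{eq:k}. So \eqref{eq:Schauder} gives
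\begin{equation}\label{eq:crude}
\|u(z+r\,\cdot)-u(z)\|_{\cC^{2+\alpha}(U_1)}\lesssim r^\alpha .
\end{equation}
In particular $|\d_x^2u(z)|\lesssim r^{\alpha-2}$. The supremum norm of the potential in \eqref{eq:lin} therefore has integral $O(1)$ over time intervals of length $2\eps^2$. For $g=\rho_z^\eps$, the source in \eqref{eq:lin} is $O(\eps^{-3})$ and vanishes before time $t-2\eps^2$. The maximum principle gives $|J|\lesssim\eps^{-1}$, and hence $|E|\lesssim\eps^{-1}$.

\emph{The gradient.}
Suppose that $|\d_xu|\lesssim\eps^{-\beta}$ on $[t_0,\tau]\times\T$ for some $\beta\in[1/2,1]$. Let $t\ge t_0+\eps^{1+\alpha}$, freeze $c=a(u(z))$, and put $\ell=\eps^{\beta(1+\alpha)}$, so that $t-\ell^2\ge t_0$. We have
\[
(\d_t-c\,\d_x^2)(u-X_c)=\d_x\big((a(u)-c)\d_xu\big)-a'(u)(\d_xu)^2+k(u),
\]
and $|a(u(z'))-c|\lesssim|z'-z|^\alpha$. Apply Duhamel's formula from time $t-\ell^2$ and differentiate at $z$. Bounding in turn the initial value, the divergence term and the last two terms, we find
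\begin{equation}\label{eq:iterate}
|\d_xu(z)-\d_xX_c(z)|\lesssim\ell^{\alpha-1}\eps^{-\kappa}+\ell^\alpha\eps^{-\beta}+\ell\eps^{-2\beta}
\lesssim\eps^{-\beta+\beta\alpha^2-\kappa}\le\eps^{-\beta+3\kappa}.
\end{equation}
By \eqref{eq:good}, the hypothesis then holds on $[t_0+\eps^{1+\alpha},\tau]$ with $\max(\beta-3\kappa,1/2+\kappa)$ in place of $\beta$. By \eqref{eq:crude} we may start from $\beta=1$ and $t_0=4\eps^2$. After finitely many steps we reach $\beta=1/2+\kappa$, and one more use of \eqref{eq:iterate} gives
\begin{equation}\label{eq:grad}
|\d_xu(z)-\d_xX_c(z)|\lesssim\eps^{-1/2+2\kappa},\qquad c=a(u(z)),\quad t\ge t_\eps',
\end{equation}
for some $t_\eps'$ with $4\eps^2\le t_\eps'\lesssim\eps^{1+\alpha}$. Set $t_\eps=t_\eps'+6\eps^2$.

\emph{The other derivatives.}
Let $t\ge t_\eps$, $b=u(z)$, $c=a(b)$, $h=h_z$, $H=H_{c,z}$ and $e=h-H$. Then
\begin{equation}\label{eq:e}
\d_0e=a(b+h)\,\d^2e+g,\qquad g=\big(a(b+h)-c\big)\d^2H+\eps^2k(b+h).
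\end{equation}
Fix $y\in\Sigma$ and work on $y+U_2$. By \eqref{eq:crude}, $a(b+h)$ is bounded in $\cC^{2+\alpha}$ there, and $a(b+h)-c$ is $O(\eps^\alpha\ja y)$ in the same norm. With \eqref{eq:good} and \eqref{eq:k}, and since $\alpha\ge3\kappa$, this gives $\|g\|_{\cC^{2+\alpha}}\lesssim\eps^{1/2+2\kappa}\ja y$. The same bound holds for $\|\d e\|_\infty$, by \eqref{eq:grad} and the bound on $\d_c\d_xX_c$ in \eqref{eq:good}.

By \eqref{eq:Schauder} with $j=2$ we may differentiate \eqref{eq:e} in $y_1$. Applying \eqref{eq:Schauder} with $j=1$ to $\d e$, we get $|\d^je(y)|\lesssim\eps^{1/2+2\kappa}\ja y$ for $1\le j\le4$. By \eqref{eq:e}, the same holds for $\d_0e$. As $e(0)=0$, the second bound in \eqref{eq:small} follows. The first follows from it and \eqref{eq:good}.
\end{proof}

\subsection{Expanding the trace}

Let $t\ge t_\eps$, $b=u(z)$, $c=a(b)$ and $h=h_z$. When $a'$, $a''$, $k_1'$ appear without an argument, they are evaluated at $b$.

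Let $w$ solve \eqref{eq:lin} with $g=\rho_z^\eps$, and put $W(y)=\eps\,w(z+\eps y)$. Then $J(z)=\eps^{-1}W(0)$, the function $W$ vanishes at $y_0=-2$, and
\[
(\d_0-c\,\d^2-\cV)W=R_\eps,\qquad
\cV=\big(a(b+h)-c\big)\d^2+a'(b+h)\,(\d^2h)+\eps^2k'(b+h).
\]
Here $R_\eps$ is the periodisation of $R$ with period $\eps^{-1}$ in $y_1$. By Taylor's formula, \eqref{eq:k} and \eqref{eq:small}, the operators
\[
\cV,\qquad \cV_1=\cV-a'A_h,\qquad \cV_2=\cV-a'A_h-a''B_h-\eps k_1'
\]
have coefficients of order $\eta$, $\eta^2$ and $\eta^3$ respectively, up to a power of $\ja y$. Define
\[
W_0=G_cR,\qquad W_1=a'G_cA_hW_0,\qquad W_2=G_c\big(a'A_hW_1+a''B_hW_0+\eps k_1'W_0\big).
\]
These functions decay rapidly in $y_1$. With any polynomial weight, $W_1$ is $O(\eta)$ together with three spatial derivatives, and $W_2$ is $O(\eta^2)$ together with two. The remainder $\tilde W=W-W_0-W_1-W_2$ is bounded, vanishes at $y_0=-2$, and satisfies
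\[
(\d_0-c\,\d^2-\cV)\tilde W=(R_\eps-R)+\cV_2W_0+\cV_1W_1+\cV W_2=O\big(\eta^3\ja y^2\big).
\]
We used that $R_\eps-R$ is bounded and vanishes for $|y_1|\le\eps^{-1}-2$, and that $\eps^2\le\eta^3$. The operator on the left has leading coefficient $a(b+h)\in[\lambda,\Lambda]$, and its potential is bounded by \eqref{eq:crude}. Comparison with $C\eta^3e^{C(y_0+2)}(1+y_1^2)$ gives $|\tilde W(0)|\lesssim\eta^3$. Since $\sigma'(b)=-a'/c^2$,
\begin{equation}\label{eq:E1}
-E(z)=\eps^{-1}c^{-2}a'\,(W_0+W_1+W_2)(0)-c^{-1}k(b)+O(\eps^{-1}\eta^3).
\end{equation}

The term with $W_0$ cancels against the part $\eps^{-1}k_1$ of $k$. The term with $W_1$ is $\eps^{-1}(a')^2L_c(h)$. It is not small pointwise, so we turn it into a derivative by the chain rule. By the definition of $L_c$,
\[
a'(b)^2L_{a(b)}(f)=\int_\Sigma\big(m_0(b,y)f(y)+m_2(b,y)\,\d^2f(y)\big)\,dy ,
\]
where $m_0$ and $m_2$ are $(a'/c)^2$ times the heat kernel at $-y$ times $\d^2W_0(y)$ and $W_0(y)$, respectively. Both are even in $y_1$. For $j\le2$, the function $\sup_b|\d_b^jm_i(b,y)|$ is integrable against every power of $\ja y$. Let $M_i(b,y)=\int_0^bm_i(r,y)\,dr$ and
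\begin{equation}\label{eq:N}
N(z)=\int_\Sigma\Big(M_0\big(u(z+\eps y),y\big)-M_0\big(u(z),y\big)+\eps^2\d_x^2\big[M_2\big(u(z+\eps y),y\big)\big]\Big)\,dy .
\end{equation}
Up to cubic terms in $h$, the integrand equals $m_0h+m_2\d^2h+\frac12(\d_bm_0)h^2+\frac12(\d_bm_2)\d^2(h^2)$. Hence
\[
N(z)=(a')^2L_c(h)+a'a''L_c(h^2)+\tfrac12(a')^3(\d_cL_c)(h^2)+O(\eta^3).
\]
Use this to eliminate $(a')^2L_c(h)$ from \eqref{eq:E1}, and insert $k_1'=(a')^2\d_cC_c+a''C_c$ and \eqref{eq:C}. With the notation
\[
Q_b=(a')^3(b)\,\bar Q_{a(b)}+(a'a'')(b)\,\tilde Q_{a(b)},
\]
the result is
\[
-E(z)=\eps^{-1}N(z)+\eps^{-1}\big(Q_b(h)-\E Q_b(H_{c,0})\big)+O(\eps^{-1}\eta^3),
\]
where $b$ and $c$ are held fixed in the expectation. By \eqref{eq:small}, replacing $h$ by $H_{c,z}$ costs $O(\eps^{-1}\eta\,\eps^{1/2+2\kappa})=O(\eps^\kappa)$. Also $\eps^{-1}\eta^3\le\eps^\kappa$. We have shown that on $\Omega_\eps$, for $t_\eps\le t\le\tau$,
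\begin{equation}\label{eq:E2}
-E(z)=\eps^{-1}N(z)+Y(u(z),z)+O(\eps^\kappa),
\end{equation}
where for deterministic $b\in\R$ we set
\[
Y(b,z)=\eps^{-1}\big(Q_b(H_{a(b),z})-\E Q_b(H_{a(b),z})\big).
\]

\subsection{Proof of Lemma \ref{lem:trace}}

\emph{The initial layer.}
On $\Omega_\eps$, Lemma~\ref{lem:small} and \eqref{eq:heat} give
\[
\|\cP(\bone_{t\le t_\eps}E)\|_{\alpha,\tau}\lesssim\eps^{-1}t_\eps^{1-\alpha/2}\lesssim\eps^{(\alpha-\alpha^2)/2}\to0 .
\]
For $t>t_\eps$ we use \eqref{eq:E2}. Its last term is negligible by \eqref{eq:heat}, and we treat the other two in turn.

\emph{The derivative term.}
Write $z_\theta=z+(\theta\eps^2y_0,\theta\eps y_1)$. The fundamental theorem of calculus in \eqref{eq:N} gives $\eps^{-1}N=\d_tF_0+\d_xF_1$, with
\begin{align*}
F_0(z)&=\eps\int_\Sigma\int_0^1y_0\,M_0(u(z_\theta),y)\,d\theta\,dy,\\
F_1(z)&=\int_\Sigma\int_0^1y_1\big(M_0(u(z_\theta),y)-M_0(u(z),y)\big)\,d\theta\,dy+\int_\Sigma m_2(u(z+\eps y),y)\,\d h_z(y)\,dy .
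\end{align*}
The term subtracted in $F_1$ integrates to zero because $M_0$ is even in $y_1$. This is the only use of the symmetry of $\rho$. On $\Omega_\eps$ and on $[t_\eps,\tau]\times\T$, we have $\|F_0\|_{\cC^\alpha}\lesssim\eps$, and $\|F_1\|_\infty\lesssim\eta$ by \eqref{eq:small}. Since $\bone_{t>t_\eps}\d_tF_0=\d_t\big(F_0(t\vee t_\eps)-F_0(t_\eps)\big)$, the bounds \eqref{eq:heat} give
\[
\|\cP(\bone_{t>t_\eps}\eps^{-1}N)\|_{\alpha,\tau}\lesssim\eta\to0 .
\]

\emph{The law of large numbers.}
The function $u(t\wedge\tau,x)$ lies in the ball $\mathcal B=\{f:\|f\|_\alpha\le K\}$. Put $Y_f(z)=\bone_{t>t_\eps}Y(f(z),z)$. It is enough to show that
\[
\E\sup_{f\in\mathcal B}\|\cP Y_f\|_\alpha\to0 .
\]
By \eqref{eq:Hmom}, the variable $Y^*(z)=\sup_b(|Y|+|\d_bY|)(b,z)$ is bounded in $L^2(\Omega)$, uniformly in $z$ and $\eps$. By \eqref{eq:heat},
\[
\|\cP Y_f-\cP Y_g\|_\alpha\lesssim\|f-g\|_\infty\|Y^*\|_{L^2([0,T]\times\T)} .
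\]
As $\mathcal B$ is compact in the supremum norm, it suffices to treat a single deterministic $f$. Moreover, $\cP:L^2\to\cC^\alpha$ is compact, since $\alpha<1/2$, and so it is a norm limit of finite rank operators. It therefore suffices to show that $\int\phi Y_f\to0$ in $L^2(\Omega)$ for each $\phi\in L^2$. By dominated convergence, this follows once
\begin{equation}\label{eq:cov}
\E\big[Y(b,z)Y(b',z')\big]\to0\qquad\text{for fixed }b,b',z,z'\text{ with }t'<t .
\end{equation}

To prove \eqref{eq:cov}, let $c=a(b)$ and $\bar t=(t+t')/2$. For $s>\bar t$ write
\[
X_c(s)=e^{c(s-\bar t)\d_x^2}X_c(\bar t)+X^+(s).
\]
The first term is smooth near time $t$, uniformly in $\eps$. It thus contributes $O(\eps)$ to $\vn{H_{c,z}}$ in $L^4(\Omega)$. By \eqref{eq:Hmom}, $Y(b,z)$ is then within $O(\eps^{1/2})$ in $L^2(\Omega)$ of a function of $X^+$. The field $X^+$ depends only on the noise after time $\bar t-\eps^2$. For small $\eps$ it is independent of $Y(b',z')$, which is centred and $\cF_{t'+\eps^2}$-measurable. This proves \eqref{eq:cov}.

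Since $\PP(\Omega_\eps)\to1$, Lemma~\ref{lem:trace} follows, and with it Theorem~\ref{thm:main}. \qed

\end{document}
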